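\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Ecal}{\mathscr{E}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Rcal}{\mathscr{R}}
\newcommand{\Scal}{\mathscr{S}}
\newcommand{\Ucal}{\mathscr{U}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\hle}{\preccurlyeq}

\begin{document}

\title{Height comparisons define the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11U05; Secondary: 11G50, 39A36}
\keywords{Hilbert's tenth problem, heights, product formula, listable sets}

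\begin{abstract}
Garcia-Fritz, Pasten and Vidaux proved that Hilbert's tenth problem over $\mathbb{Q}$ with height comparison conditions is undecidable. We show that polynomial equations and the relation $h(x)\le h(y)$ give a positive existential definition of $\mathbb{Z}$ in every field of characteristic zero with a non-trivial product formula. In positive characteristic we obtain undecidability whenever the field of constants is infinite. Over $\overline{\mathbb{Q}}$, the sets defined in this way are exactly the listable Galois-stable ones. Over a number field multiplication can be dispensed with, so that even linear equations with height comparisons are undecidable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hilbert's tenth problem}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}, every listable (that is, recursively enumerable) subset of $\Z^n$ is Diophantine. Hence no algorithm decides whether a polynomial equation has an integer solution. In 2023, Garcia-Fritz, Pasten and Vidaux \cite{GPV} considered equations over $\Q$ together with comparisons between heights of tuples, which are the conditions that occur in questions of effectivity. They gave a positive existential interpretation of $\N=\{0,1,2,\dots\}$ in this structure, using tuples of length at most $3$, and deduced that the problem is undecidable.

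Much has happened since. OpenAI \cite{OpenAI} announced a negative solution of Hilbert's tenth problem over $\Q$, and Diophantine definitions of $\Z$ in $\Q$ followed \cite{BB1,Glazer}. Pasten and Vidaux \cite{PV} obtained conditional results for number fields. Bhargava and Burungale \cite{BB2} settled the totally real case and derived the case of every number field from the $abc$ conjecture, of which a proof has also been announced. Thus, over a number field, the height conditions can be removed from the theorem of \cite{GPV}.

These developments leave two questions untouched. First, heights exist on many other fields, such as $\Qbar$ or the algebraic closure of $\mathbb{F}_p(t)$, where polynomial equations alone are decidable. Does the theorem of \cite{GPV} persist there, and which sets can be defined? Secondly, can one keep the heights and remove multiplication? We address both questions. Our proofs do not use the recent results just quoted.

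\subsection{Heights}
By a \emph{field with a product formula} we mean a field $K$ with a family of absolute values $|\cdot|_v$, indexed by a measure space $\Omega$, such that for each $x\in K^\times$ the function $v\mapsto\log|x|_v$ is integrable and has integral $0$. This is a proper adelic curve in the terminology of \cite{CM}; see \cite{BDHS} for the relation with globally valued fields. The height of $x\in K$ is
$$
h(x)=\int_\Omega\log^+|x|_v,\qquad\mbox{where }\log^+s=\log\max\{1,s\}.
$$
We always require that $h$ is not identically zero, and we fix $\tau\in K$ with $h(\tau)>0$. If $h(2)>0$ we call $K$ \emph{arithmetic} and take $\tau=2$. Otherwise we call $K$ \emph{geometric}.

Every subfield of $\Qbar$, with the absolute logarithmic Weil height, is arithmetic. Every algebraic extension of a function field in one variable, with its usual height, is geometric. See \cite[Chapter 3]{CM} for these and further examples.

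We write $x\hle y$ for $h(x)\le h(y)$. Over $\Q$ this is the relation $H_{1,1}$ of \cite{GPV}. Heights of tuples will not be needed.

\subsection{Definability and undecidability}
Let $\Lcal=\{0,1,\tau,+,\times,=,\hle\}$. In the arithmetic case the symbol $\tau$ is redundant.

\begin{theorem}[Definability]\label{ThmDef}
Let $K$ be a field with a product formula.
\begin{itemize}
\item[(i)] If $K$ has characteristic $0$, then $\Z$ is positive existentially $\Lcal$-definable in $K$. One formula works for all arithmetic fields, and another for all geometric fields of characteristic $0$.
\item[(ii)] If $K$ has positive characteristic and infinitely many elements of height $0$, then the semiring $\N$ is positive existentially interpretable in the $\Lcal$-structure $K$.
\end{itemize}
\end{theorem}

\begin{theorem}[Undecidability]\label{ThmUnd}
In both cases of Theorem \ref{ThmDef}, the positive existential $\Lcal$-theory of $K$ is undecidable. In particular, this holds for every algebraically closed field with a product formula.
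\end{theorem}

The only fields with a product formula that we do not treat are those of positive characteristic with finitely many elements of height $0$.

It was observed in \cite{BDHS} that the full first order theory of $\Qbar$ with heights is undecidable. For algebraic numbers we can describe the positive existential sets completely. Listability refers to any computable presentation of $\Qbar$.

\begin{theorem}[Listable sets]\label{ThmList}
For $S\subseteq\Qbar^n$ the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is listable and stable under $\mathrm{Gal}(\Qbar/\Q)$;
\item[(ii)] $S$ is positive existentially $\Lcal$-definable in $\Qbar$;
\item[(iii)] a single positive existential $\Lcal$-formula defines $S\cap K^n$ in every subfield $K\subseteq\Qbar$.
\end{itemize}
\end{theorem}

For instance, one such formula defines the ring of integers in every field of algebraic numbers.

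We turn to the second question. Let $\Lcal^+=\{0,1,+,=,\hle\}$. The positive existential theory of $K$ in this language concerns systems of conditions $\ell({\bf x})=\ell'({\bf x})$ and $h(\ell({\bf x}))\le h(\ell'({\bf x}))$, where $\ell,\ell'$ are polynomials of degree at most $1$ with integer coefficients. See \cite{FT} for linear theories with absolute values in place of the height.

\begin{theorem}[Linear equations]\label{ThmLin}
\leavevmode
\begin{itemize}
\item[(i)] For each $d\ge1$ there is a positive existential $\Lcal^+$-formula that defines multiplication in every number field of degree at most $d$. Hence the positive existential $\Lcal^+$-theory of every number field $K$ is undecidable. After adding a constant for a generator of $K$, the positive existentially definable subsets of $K^n$ are exactly the listable ones.
\item[(ii)] No positive existential $\Lcal^+$-formula defines multiplication in all number fields at once.
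\item[(iii)] Let $W(a,b,c)$ be the relation ``$b\ne0$ and $2h(a/b)\le h(c)$''. There are positive existential formulas over $\{0,1,\tau,+,=,W\}$ that define $\times$ and $\hle$ in every field with a product formula. Hence Theorems \ref{ThmDef}, \ref{ThmUnd} and \ref{ThmList} hold for this language too.
\end{itemize}
\end{theorem}

The argument of \cite{GPV} starts from an elliptic curve whose group of rational points is $\Z$. Over an algebraically closed field there is no such curve, and we use instead the recurrence
$$
x_{n-1}+x_{n+1}=a_n\left(\frac1{x_n-1}+\frac1{x_n}+\frac1{x_n+1}\right),\qquad a_{n-1}+a_{n+1}=3a_n,
$$
and two variants of it. A few inequalities between the heights of $x_0,\dots,x_3$ force $h(x_n)$ to decrease by at least a fixed amount at each step, for as long as no $a_n$ vanishes. So some $a_n$ must vanish, and this confines $a_1/a_2$ to an explicit infinite set of rational numbers.

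Several ideas come from earlier work. The descent is modelled on Lesieutre's real divisor that is nef on the very general member of a family of rational surfaces and fails to be nef along countably many hypersurfaces \cite{Les}. The cancellation of poles in the recurrence is an instance of singularity confinement \cite{GRP}, and the two variants are of discrete Painlev\'e type. Confining recurrences with exponentially growing coefficients appear in \cite{RGWMK}, and confinement was applied place by place to heights in \cite{AH}. Using a Lucas sequence to produce congruences goes back to \cite{Mat}, and using congruences and size bounds to force rationality is a method of Denef \cite{Denef}. From \cite{GPV} we take the use of height comparisons with bounded error and of the canonical height.

\section{Background}

\subsection{Definitions and interpretations}
From now on, \emph{formula} means positive existential formula, and \emph{definable} means definable by such a formula. The language is $\Lcal$ unless stated otherwise. In a field the condition $x\ne0$ is definable. We may therefore use quotients in formulas, with the convention that denominators are non-zero.

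To interpret $\N$ in $K$ it suffices to give a definable set $X\subseteq K$ and a surjection $X\to\N$ under which $\{0\}$, $\{1\}$, equality, and the graphs of $+$ and $\times$ have definable preimages. By \cite{DPR,Mat}, such an interpretation, or a definition of $\Z$, makes the positive existential theory of $K$ undecidable. So Theorem \ref{ThmUnd} follows from Theorem \ref{ThmDef}; for its last assertion, note that roots of unity have height $0$.

\subsection{Fields with a product formula}
Every absolute value satisfies $|x+y|\le\max\{1,|2|\}\max\{|x|,|y|\}$. With the product formula, this gives
$$
h(xy)\le h(x)+h(y),\qquad h(x+y)\le h(x)+h(y)+h(2),
$$
and, for $y\neq0$ and $n\in\Z$,
$$
h(x/y)=\int_\Omega\log\max\{|x|_v,|y|_v\},\qquad h(y)=\frac12\int_\Omega\bigl|\log|y|_v\bigr|,\qquad h(y^n)=|n|h(y).
$$
Let $\Omega_\infty=\{v:|2|_v>1\}$ be the set of archimedean $v$, and let $\Omega_f$ be its complement. Rescaling the measure does not change $\hle$, so we may normalize as follows.

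If $K$ is arithmetic, we assume $h(2)=\log2$. By Ostrowski's theorem, each $v\in\Omega_\infty$ restricts on $\Q$ to a power $|\cdot|^{s_v}$ of the usual absolute value, and $\int_{\Omega_\infty}s_v=1$. It follows that $h(a/b)=\log\max\{|a|,|b|\}$ for coprime integers $a,b$.

If $K$ is geometric, we assume $h(\tau)=1$. Then $\Omega_\infty$ has measure zero and $k=\{x\in K:h(x)=0\}$ is a subfield, the \emph{field of constants}. Each $c\in k^\times$ satisfies $|c|_v=1$ for almost every $v$. In characteristic $0$ the field $k$ is infinite.

\begin{lemma}[Heights and degrees]\label{LemmaDeg}
Let $f\in K(T)$. For $x\in K$ not a pole of $f$ we have $h(f(x))=\deg(f)h(x)+O(1)$, with an error bounded independently of $x$. If $K$ is arithmetic and $f\in\Q(T)$, the bound depends only on $f$. If $K$ is geometric and $f\in k(T)$, the error is zero.
\end{lemma}
\begin{proof}
We may assume $d=\deg f\ge1$. Write $f$ as a quotient of coprime binary forms $F,G$ of degree $d$, and write $X^{2d-1}$ and $Y^{2d-1}$ as combinations of $F$ and $G$. Then
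$$
\bigl|\log\max\{|F(x,1)|_v,|G(x,1)|_v\}-d\log^+|x|_v\bigr|
$$
is at most a constant depending on $d$ times $\log^+|2|_v+\sum_c\log^+|c|_v$, where $c$ runs over the coefficients involved. Now integrate.
\end{proof}

\subsection{Elliptic curves}
We use an elliptic curve only to produce an inequality with irrational coefficients; its rank is irrelevant. Let $\Ecal$ be the curve $y^2=x^3+2$ and let $\pi:\Ecal\to\Pro^1$ be the $x$-coordinate. For $K$ arithmetic, let $\Acal$ be the set of triples in $K^3$ of the form $(\pi(P),\pi(Q),\pi(P+Q))$ with $P,Q\in\Ecal(\overline K)$. By Chevalley's theorem, $\Acal$ is the set of $K$-points of a constructible set defined over $\Q$. So it is definable by a formula independent of $K$.

\begin{lemma}[An irrational height inequality]\label{LemmaEll}
For $(\xi_1,\xi_2,\xi_3)\in\Acal$ we have, with an absolute implied constant,
$$
h(\xi_3)\le(1+\sqrt5)h(\xi_1)+(1+1/\sqrt5)h(\xi_2)+O(1).
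$$
\end{lemma}
\begin{proof}
Take $P,Q$ as above and let $\Gamma$ be the group they generate. An automorphism of $\overline K$ over $K$ preserves each of $P$, $Q$, $P+Q$ up to sign. If it fixes one of $P,Q$ and negates the other, then $2P=0$ or $2Q=0$. So in every case it acts on $\Gamma$ as $\pm1$, and $\pi(\Gamma)\subseteq\Pro^1(K)$.

Put $h(\infty)=0$. On $\Gamma$, the function $h\circ\pi$ satisfies the parallelogram law up to an absolute constant. Indeed, the proof of \cite[Theorem VIII.6.2]{Sil} uses only fixed polynomial identities over $\Q$ and the triangle inequality at each $v$, so it applies to $K$. Hence $\hat h(P')=\lim_n4^{-n}h(\pi(2^nP'))$ is a non-negative quadratic form on $\Gamma$, which differs from $h\circ\pi$ by at most an absolute constant. By the Cauchy--Schwarz inequality,
$$
\hat h(P+Q)-\hat h(P)-\hat h(Q)\le2\sqrt{\hat h(P)\hat h(Q)}\le\sqrt5\,\hat h(P)+\hat h(Q)/\sqrt5,
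$$
and the result follows.
\end{proof}

We also recall that for $n\ge1$ one has $\pi(nP)=\phi_n(\pi(P))$, where $\phi_n\in\Q(T)$ has degree $n^2$.

\section{Preliminary results}

\subsection{Sums of heights}
In \cite{GPV} a sum of two heights is expressed as the height of a triple. We show that $\hle$ is enough.

\begin{lemma}[Testing linear inequalities]\label{LemmaTest}
Consider an inequality $\sum_ic_ih(x_i)\le0$ with $c_i\in\Z$.
\begin{itemize}
\item[(i)] There are a formula and a constant $M$ such that, in every arithmetic field, the inequality implies the formula and the formula implies $\sum_ic_ih(x_i)\le M$.
\item[(ii)] There is a formula such that, in every geometric field with $k$ infinite, the formula implies the inequality, and the converse holds when all the $h(x_i)$ are integers.
\end{itemize}
\end{lemma}

We call these formulas the \emph{tests} for the inequality.

\begin{proof}
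Let $C$ be a large integer in case (i), and let $C=1$ in case (ii). Write $x\hle_Cy$ for $\exists u\,(u\hle y\wedge x\hle Cu)$. This implies $h(x)\le h(y)+h(C)$. In case (i) it holds whenever $h(x)\le h(y)+\log(C/2)$, as one sees by taking $u=\lfloor e^{h(y)}\rfloor$. Let $\Sigma(x,y,z)$ state that there are non-zero $a,b,c$ with
$$
a,\ b,\ c,\ abc\hle_Cz,\qquad x^2\hle_Cab,\qquad y^2\hle_Cac,\qquad z^2\hle_Cbc.
$$
Hlawka's inequality says that $|p+q|+|p+s|+|q+s|\le|p|+|q|+|s|+|p+q+s|$ for real $p,q,s$. Applying it to $\log|a|_v$, $\log|b|_v$, $\log|c|_v$ and integrating, we get
$$
h(ab)+h(ac)+h(bc)\le h(a)+h(b)+h(c)+h(abc).
$$
Thus $\Sigma(x,y,z)$ implies $h(x)+h(y)\le h(z)+4h(C)$.

Conversely, suppose that $h(x)+h(y)\le h(z)$, the heights being integers in case (ii). Put $\gamma_1=\gamma_2=h(x)$ and $\gamma_3=\gamma_4=h(z)-h(x)$. In case (i), split the first eight primes into four pairs. Let $A_j$ be a quotient of powers of the two primes in the $j$-th pair, with both powers in $(e^{\gamma_j}/19,e^{\gamma_j}]$. In case (ii), let $A_j=((\tau-e_j)/(\tau-e_j'))^{\gamma_j}$, where the eight constants $e_j,e'_j\in k$ are distinct. Set
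$$
a=A_1A_3,\qquad b=A_2/A_3,\qquad c=A_4/A_1.
$$
Then $a,b,c,abc$ have height $h(z)$, while $ab,ac,bc$ have heights $2\gamma_1,2\gamma_3,2h(z)$. This holds up to an absolute constant in case (i), and exactly in case (ii). So $\Sigma(x,y,z)$ holds.

Finally, after repeating and renaming variables, write the given inequality as $\sum_{i=1}^mh(x_i)\le\sum_{j=1}^nh(y_j)$. The required formula states that there are $s_0=1,s_1,\dots,s_m$ and $u_1,\dots,u_n$ with
$$
\Sigma(s_{i-1},x_i,s_i)\ \mbox{ for all }i,\qquad u_j\hle y_j\ \mbox{ for all }j,\qquad s_m\hle Cu_1\cdots u_n.
$$
It implies the inequality up to $(4m+1)h(C)$. If the inequality holds, take $s_i=s_{i-1}\lceil e^{h(x_i)}\rceil$ and $u_j=\lfloor e^{h(y_j)}\rfloor$ in case (i), where we assume $C\ge2^{m+n}$. In case (ii) take $s_i=s_{i-1}\tau^{h(x_i)}$ and $u_j=\tau^{h(y_j)}$.
\end{proof}

\subsection{A recurrence}\label{SecRec}
In the rest of this section all fields have characteristic $0$, and $r\in\{2,3\}$. Let $E=\{-1,1\}$ if $r=2$ and $E=\{-1,0,1\}$ if $r=3$, and put
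$$
R(X)=\sum_{e\in E}\frac1{X-e}.
$$
This rational function has degree $r$. Let $\lambda\ge1$ satisfy $\lambda^2-r\lambda+1=0$, and define $U_n$ for $n\in\Z$ by $U_0=0$, $U_1=1$ and $U_{n-1}+U_{n+1}=rU_n$. If $r=2$, then $\lambda=1$ and $U_n=n$. If $r=3$, then $\lambda=(3+\sqrt5)/2$ and $U_n=(\lambda^n-\lambda^{-n})/\sqrt5$. In both cases
\begin{equation}\label{EqU}
U_{n+1}-\lambda U_n=\lambda^{-n},\qquad U_{n+1}^2-rU_{n+1}U_n+U_n^2=1.
\end{equation}

\begin{lemma}[Confinement, local version]\label{LemmaLocal}
There is an absolute constant $\kappa>0$ with the following property. In a field with an absolute value, let $a+c=rb$ with $c\ne0$, let $x_1,x_2\notin E$, and suppose that
$$
x_0+x_2=aR(x_1),\qquad x_1+x_3=bR(x_2).
$$
Put $A=\max\{|a|,|b|,|c|,|c|^{-1},|2|,|2|^{-1}\}$ and $\mu=\max\{1,|x_0|\}$. If $|x_2|>A^\kappa\mu$, then $x_3\notin E$, and $x_4=cR(x_3)-x_2$ satisfies $|x_4|\le A^\kappa\mu$.
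\end{lemma}
\begin{proof}
In this proof $O(Y)$ denotes an element of absolute value at most $A^jY$, where $j$ is an absolute constant independent of $\kappa$. We have $A\ge1$ and $|f+g|\le A\max\{|f|,|g|\}$. Consequently $|f+g|\ge|g|/A$ whenever $|f|<|g|/A$. Distinct elements of $E$ are at distance at least $1/A$, so
\begin{equation}\label{EqPole}
e+\eta\notin E\quad\mbox{and}\quad R(e+\eta)=1/\eta+O(1)\qquad\mbox{if }e\in E\mbox{ and }0<|\eta|<A^{-2}.
\end{equation}
Let $\rho=\mu/|x_2|<A^{-\kappa}$. For $\kappa$ large, each of the terms $O(\rho)$ below has absolute value less than $A^{-2}$.

We have $|aR(x_1)|=|x_0+x_2|\ge|x_2|/A$. So there is $e\in E$ such that $\epsilon=x_1-e$ is $O(1/|x_2|)$, and in particular $O(\rho)$. By \eqref{EqPole} we get $x_0+x_2=a/\epsilon+O(1)$. Multiplying by $\epsilon$ gives
$$
\epsilon x_2=a+O(\rho).
$$
Also, $x_2R(x_2)=r+\sum_{e'\in E}e'/(x_2-e')=r+O(\rho)$. Therefore $\eta=x_3+e=bR(x_2)-\epsilon$ satisfies
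$$
\eta x_2=rb-a+O(\rho)=c+O(\rho).
$$
It follows that $A^{-2}\le|\eta x_2|\le A^2$. Since $-e\in E$, we can apply \eqref{EqPole} to $x_3=-e+\eta$. We obtain $x_3\notin E$ and
$$
x_4=\frac{c-\eta x_2}{\eta}+O(1)=O(\rho|x_2|)+O(1)=O(\mu).
$$
This proves the lemma for $\kappa$ large enough.
\end{proof}

In a field with a product formula, we measure the common poles of $x$ and $y$ by
$$
w(x,y)=\int_\Omega\min\{\log^+|x|_v,\log^+|y|_v\}.
$$
If $\alpha\ge\beta$ are the two numbers in this minimum, then $\log^+|x+y|_v$ lies between $\alpha-\beta-\log^+|2|_v$ and $\alpha+\log^+|2|_v$. Hence
\begin{equation}\label{EqW}
w(x,y)-h(2)\le h(x)+h(y)-h(x+y)\le2w(x,y)+h(2).
\end{equation}

\begin{lemma}[Confinement, global version]\label{LemmaGlobal}
Let $a,b,c,x_0,\dots,x_3\in K$ satisfy the algebraic conditions of Lemma \ref{LemmaLocal}, and put $\delta=\kappa(h(a)+h(b)+2h(c)+2h(2))$.
\begin{itemize}
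\item[(i)] If $x_3\notin E$ and $x_4=cR(x_3)-x_2$, then $w(x_2,x_4)\le w(x_0,x_2)+\delta$.
\item[(ii)] If $x_3\in E$, then $h(x_2)\le w(x_0,x_2)+\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
In both cases the integrand on the left is at most $\log^+|x_2|_v$. By Lemma \ref{LemmaLocal} it is also at most $\log^+|x_0|_v+\kappa\log A_v$, where $A_v$ is the value of $A$ at $v$. It remains to note that $\kappa\int_\Omega\log A_v\le\delta$.
\end{proof}

\subsection{Descent}
A \emph{$t$-chain} is a quadruple $(x_0,x_1,x_2,x_3)$ with $x_1,x_2\notin E$ and
$$
x_0+x_2=tR(x_1),\qquad x_1+x_3=R(x_2).
$$

\begin{proposition}[Descent]\label{PropDescent}
There is an absolute integer $C\ge1$ with the following property. Let $(x_0,\dots,x_3)$ be a $t$-chain in a field with a product formula, let $d_i=h(x_i)$, and let $B\ge\max\{h(t),h(2)\}$. If $r=2$, assume that $B=0$. Suppose that
$$
d_0+d_2\le rd_1+B,\qquad d_1+d_3\le rd_2+B,\qquad d_0-\lambda d_1>CB.
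$$
Then $t=0$ or $t=U_{m+1}/U_m$ for some $m\ge1$.
\end{proposition}
\begin{proof}
Put $a_n=U_{n-1}-tU_{n-2}$, so that $a_1=t$, $a_2=1$ and $a_{n-1}+a_{n+1}=ra_n$. If the conclusion fails, then $a_n\ne0$ for all $n\ge1$. All implied constants below are absolute. A non-zero integer $m$ has height $h(2)\log_2|m|$, so $h(a_n)=O(nB)$.

Extend the chain by $x_{n+1}=a_nR(x_n)-x_{n-1}$ for as long as $x_n\notin E$. Let $N\ge3$ be the first positive index with $x_N\in E$, or $N=\infty$ if there is none. Put $d_n=h(x_n)$, and $w_n=w(x_{n-1},x_{n+1})$ for $1\le n<N$. Lemma \ref{LemmaDeg} gives
$$
h(x_{n-1}+x_{n+1})=rd_n+O(nB)\qquad(1\le n<N).
$$
By \eqref{EqW} and the first two hypotheses, $w_1$ and $w_2$ are $O(B)$. Lemma \ref{LemmaGlobal}(i), applied with the coefficients $a_n,a_{n+1},a_{n+2}$, gives $w_{n+2}\le w_n+O(nB)$ when $n+2<N$. Hence $w_n=O(n^2B)$. Using \eqref{EqW} again, we find an absolute constant $C_1$ with
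\begin{equation}\label{EqRec}
d_{n-1}+d_{n+1}\le rd_n+C_1n^2B\qquad(1\le n<N).
\end{equation}
If $N$ is finite, Lemma \ref{LemmaGlobal}(ii) applies to $x_{N-3},\dots,x_N$. After enlarging $C_1$ it gives
\begin{equation}\label{EqEnd}
d_{N-1}\le C_1N^2B.
\end{equation}

For $0\le n<N$ let $g_n=d_n-\lambda d_{n+1}$. Since $1-r\lambda=-\lambda^2$, inequality \eqref{EqRec} becomes $g_n\ge\lambda g_{n-1}-\lambda C_1n^2B$. Either $B=0$, or $\lambda>1$ and the series $\sum_nn^2\lambda^{-n}$ converges. In both cases
$$
g_n\ge\lambda^n(g_0-C_2B)\qquad(0\le n<N)
$$
with $C_2$ absolute. We can therefore choose $C\ge C_2$ so that $g_0>CB$ implies $g_n>C_1(n+1)^2B$ for $0\le n<N$.

If $N$ is finite, this contradicts \eqref{EqEnd}, because $g_{N-1}\le d_{N-1}$. If $N=\infty$, then $d_n-d_{n+1}\ge g_n\ge g_0-C_2B>0$ for all $n$. This is impossible, since heights are non-negative.
\end{proof}

The next lemma will show that the values $U_{m+1}/U_m$ do occur.

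\begin{lemma}[Special chains]\label{LemmaSpecial}
Let $m\ge1$ and $t=U_{m+1}/U_m$. There is a $t$-chain $(f_0,\dots,f_3)$ in $\Q(T)$ with $\deg f_i=U_{m+2-i}$.
\end{lemma}
\begin{proof}
Put $\beta=1/U_m$, $y_0=1$, $y_1=T$, and $y_{j+1}=\beta U_jR(y_j)-y_{j-1}$. We show by induction on $j\ge1$ that $y_{j-1}$ and $y_{j+1}$ have no common pole on $\Pro^1$, and that $\deg y_{j+1}=U_{j+1}$. At step $j$ we know that $y_j$ is non-constant, so $y_{j+1}$ is defined. The first assertion implies the second, because it gives
$$
\deg y_{j-1}+\deg y_{j+1}=\deg R(y_j)=rU_j.
$$

For $j=1$, the function $y_0$ has no poles. For $j=2$, expand at $T=\infty$, the only pole of $y_1$. There $y_2=-1+r\beta/T+O(T^{-2})$, so $y_3=r\beta/(y_2+1)-T+O(1)$ is regular. For $j\ge3$, take an absolute value on $\Q(T)$, trivial on $\Q$, attached to a pole of $y_{j-1}$. Apply Lemma \ref{LemmaLocal} to $y_{j-3},\dots,y_j$. Here $A=1$, and $\mu=1$ by induction, so $y_{j+1}$ is regular at that point. This completes the induction.

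Now take $f_i=y_{m+2-i}$.
\end{proof}

\section{Definition of the integers}

\subsection{An infinite set of integers}
In this subsection and the next, $K$ is arithmetic and $r=3$. All formulas are independent of $K$.

\begin{lemma}\label{LemmaU}
The set $\Ucal=\{\pm U_m:m\ge1\}$ is definable.
\end{lemma}
\begin{proof}
Let $C$ be as in Proposition \ref{PropDescent}, and let $L$ be a large integer. Consider the formula in $u$ which states that there are $t,b\in K$, a $t$-chain $(x_0,\dots,x_3)$ and a triple $(\xi_1,\xi_2,\xi_3)\in\Acal$ such that
$$
u^2(t^2-3t+1)=1,\qquad t\hle b,\qquad L\hle b,
$$
and such that the tests for the following inequalities hold, where $d_i=h(x_i)$:
\begin{gather}
d_0+d_2\le3d_1+h(b),\qquad d_1+d_3\le3d_2+h(b),\label{EqT1}\\
h(\xi_1)\le d_0-d_1,\qquad h(\xi_2)\le5(d_0-d_1),\qquad8d_0-4d_1+6Ch(b)\le h(\xi_3).\label{EqT2}
\end{gather}

Suppose that the formula holds. Then these inequalities hold up to an absolute constant, independent of $L$. Since $6+2\sqrt5=4\lambda$, Lemma \ref{LemmaEll} and \eqref{EqT2} give
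$$
6Ch(b)\le4\lambda(d_0-d_1)-8d_0+4d_1+O(1)=4(\lambda-2)(d_0-\lambda d_1)+O(1).
$$
We have $0<4(\lambda-2)<5/2$ and $h(b)\ge\log L$. So, for a large enough absolute constant $L$, we get $d_0-\lambda d_1>2Ch(b)$, and Proposition \ref{PropDescent} applies with $B=2h(b)$. If $t=0$, then $u=\pm1=\pm U_1$. If $t=U_{m+1}/U_m$, then $u=\pm U_m$ by \eqref{EqU}.

Conversely, let $u=\pm U_m$ and $t=U_{m+1}/U_m$. Take $f_i$ from Lemma \ref{LemmaSpecial}, and put $D_i=\deg f_i$ and $\Delta=D_0-D_1>0$. By \eqref{EqU} we have $D_0-\lambda D_1>0$, that is, $4\lambda\Delta>8D_0-4D_1$. For an integer $\ell\ge2$ let $p=\ell-1$ and $q=\lfloor\sqrt5\,\ell\rfloor$. Then $(p+q)^2/\ell^2$ tends to $4\lambda$ as $\ell$ grows, so we can fix $\ell$ with
\begin{equation}\label{EqSlack}
p^2<\ell^2,\qquad q^2<5\ell^2,\qquad(8D_0-4D_1)\ell^2+6C<(p+q)^2\Delta.
\end{equation}
For a large integer $b$ set
$$
x_i=f_i\bigl(b^{\ell^2}\bigr),\qquad(\xi_1,\xi_2,\xi_3)=\bigl(\phi_p(b^\Delta),\phi_q(b^\Delta),\phi_{p+q}(b^\Delta)\bigr).
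$$
These rational numbers form a $t$-chain and a triple in $\Acal$. By Lemma \ref{LemmaDeg}, up to errors bounded independently of $b$, we have $d_i=D_i\ell^2\log b$ and $h(\phi_n(b^\Delta))=n^2\Delta\log b$. Thus, for large $b$, the recurrence for $U_n$ gives \eqref{EqT1}, and \eqref{EqSlack} gives \eqref{EqT2}. Also $t\hle b$ and $L\hle b$, so the formula holds.
\end{proof}

\subsection{Arithmetic fields}
We pass from $\Ucal$ to $\Z$ by means of the congruence
\begin{equation}\label{EqCong}
(U_{jn}/U_n)^2\in j^2+U_n^2\Z\qquad(j,n\ge1).
$$
To prove it, note that $(X^j-2+X^{-j})/(X-2+X^{-1})$ is a Laurent polynomial over $\Z$ which is invariant under $X\mapsto X^{-1}$. So it is a polynomial over $\Z$ in $X-2+X^{-1}$, and evaluation at $X=1$ shows that its constant term is $j^2$. Now put $X=\lambda^{2n}$, for which $X-2+X^{-1}=5U_n^2$.

\begin{lemma}\label{LemmaArith}
There is a definable set $\Scal\subseteq\Z$ that contains $j^2$ for every integer $j\ge2$.
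\end{lemma}
\begin{proof}
Let $M\ge0$ be the constant of the test for $h(z)+4h(u)\le2h(u')$, and let $L$ be an integer with $\log L>3(M+2\log2)$. Let $\Scal$ be the set of $x\in K$ for which there are $u,u'\in\Ucal$ and $z\in K$ that pass this test and satisfy
$$
u^4z=u'^2-u^2x,\qquad x^3\hle u,\qquad L\hle u,\qquad x+2u^2\hle3u^2.
$$
If $x=j^2$ with $j\ge2$, take $u=U_n$ and $u'=U_{jn}$ with $n$ large. By \eqref{EqCong}, $z$ is an integer, and $0<z\le u'^2/u^4$. So all the conditions hold.

Conversely, let $x\in\Scal$. For $v\in\Omega_\infty$ we have $|u'^2|_v\le|2u^4|_v\max\{1,|z|_v\}\max\{1,|x|_v\}$. Integrating the logarithm gives $\int_{\Omega_\infty}\log^+|z|_v\ge2h(u')-4h(u)-h(x)-\log2$. By the test,
\begin{equation}\label{EqFin}
\int_{\Omega_f}\log^+|z|_v\le h(x)+M+\log2.
\end{equation}
By Dirichlet's approximation theorem there are integers $p,q$ with $1\le q\le|u|$ and $|qu'^2/u^4-p|\le1/|u|$. Consider
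$$
y=qz-p=(qu'^2/u^4-p)-(q/u^2)x.
$$
The first expression gives $|y|_v\le\max\{1,|z|_v\}$ on $\Omega_f$. The second gives $|y|_v\le|2/u|_v\max\{1,|x|_v\}$ on $\Omega_\infty$. If $y\ne0$, the product formula and \eqref{EqFin} yield
$$
h(u)\le2h(x)+M+2\log2\le\tfrac23h(u)+M+2\log2,
$$
which contradicts $L\hle u$. Hence $y=0$, so $z$ and $x$ are rational.

Finally, $|x|\le|u|$ and $|u|>2$. If $x$ were not an integer, the numerator of $x+2u^2$ would be at least $2(2u^2-|u|)>3u^2$. This is excluded by the last condition defining $\Scal$.
\end{proof}

\subsection{Geometric fields of characteristic zero}
Here there are no error terms, and we can take $r=2$.

\begin{lemma}\label{LemmaGeom}
There is a formula that defines, in every geometric field of characteristic $0$, a subset of $\Z$ containing all positive integers.
\end{lemma}
\begin{proof}
The formula in $u$ states that there are $t\hle1$ with $u(t-1)=1$, and a $t$-chain whose heights $d_i$ pass the tests for
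$$
d_0+d_2\le2d_1,\qquad d_1+d_3\le2d_2,\qquad d_1+h(\tau)\le d_0.
$$
If it holds, Proposition \ref{PropDescent} with $B=0$ gives $t=0$ or $t=(m+1)/m$, so $u\in\Z$. If $u=m\ge1$, take $t=(m+1)/m$ and $x_i=f_i(\tau)$, with $f_i$ as in Lemma \ref{LemmaSpecial}. By Lemma \ref{LemmaDeg}, $\tau$ is transcendental over $\Q$ and $d_i=m+2-i$. So the tests hold.
\end{proof}

\subsection{Positive characteristic}
Modulo a prime the sequence $U_n$ is periodic, so we change the recurrence. Let $K$ be geometric with $k$ infinite. For $a,q\in k^\times$ put $a_n=aq^n$, and consider
\begin{equation}\label{EqMult}
x_{n-1}x_{n+1}=\left(\frac{x_n-a_n}{x_n-1}\right)^2.
\end{equation}
Given $b\in k^\times$, $x\in K^\times$ and $y\in K$, we say that $(x,y)$ is \emph{$b$-adapted} if for almost every $v$
$$
|x|_v>1\ \Rightarrow\ |y-1|_v^2\le|x|_v^{-1},\qquad\qquad|x|_v<1\ \Rightarrow\ |y-b|_v^2\le|x|_v.
$$

\begin{lemma}\label{LemmaAdapt}
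Suppose that $x_{n-1},x_n,x_{n+1}\in K^\times$ satisfy \eqref{EqMult} and that $a_n\ne1$. Put $d_i=h(x_i)$.
\begin{itemize}
\item[(i)] We have $d_{n-1}+d_{n+1}\ge2d_n$, with equality if and only if $(x_{n-1},x_n)$ is $a_n$-adapted.
\item[(ii)] If $(x_n,x_{n-1})$ is $a_{n-1}$-adapted, then $(x_n,x_{n+1})$ is $a_{n+1}$-adapted.
\end{itemize}
Both statements remain true with $n-1$ and $n+1$ interchanged.
\end{lemma}
\begin{proof}
We may restrict attention to non-archimedean $v$ at which $a$, $q$ and $a_n-1$ are units.

(i) By Lemma \ref{LemmaDeg}, $2d_n=h(x_{n-1}x_{n+1})\le d_{n-1}+d_{n+1}$. Equality holds exactly when the set of $v$ at which $\log|x_{n-1}|_v$ and $\log|x_{n+1}|_v$ have negative product has measure zero. If $|x_{n-1}|_v>1$, then by \eqref{EqMult} the condition $|x_{n+1}|_v\ge1$ is equivalent to $|x_n-1|_v^2\le|x_{n-1}|_v^{-1}$. If $|x_{n-1}|_v<1$, then $|x_{n+1}|_v\le1$ is equivalent to $|x_n-a_n|_v^2\le|x_{n-1}|_v$.

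(ii) If $|x_n|_v>1$, then \eqref{EqMult} gives $|x_{n-1}x_{n+1}-1|_v\le|x_n|_v^{-1}$. Since $|x_{n-1}-1|_v\le|x_n|_v^{-1/2}$, we get $|x_{n+1}-1|_v\le|x_n|_v^{-1/2}$. If $|x_n|_v<1$, then $|x_{n-1}x_{n+1}-a_n^2|_v\le|x_n|_v$, and we conclude in the same way from $a_n^2=a_{n-1}a_{n+1}$.

The last assertion holds by symmetry.
\end{proof}

A quadruple $(x_0,\dots,x_3)$ in $K^\times$, with heights $d_i$, will be called \emph{$(a,q)$-descending} if $a_1,a_2\ne1$, equation \eqref{EqMult} holds for $n=1,2$, and $d_0-d_1=d_1-d_2=d_2-d_3>0$. This common difference is its \emph{step}.

\begin{lemma}\label{LemmaMultDesc}
\leavevmode
\begin{itemize}
\item[(i)] If there is an $(a,q)$-descending quadruple with step $g$, then there is a least $N\ge1$ with $aq^N=1$, and $d_3=(N-3)g$.
\item[(ii)] For each $N\ge3$ there are $a,q\in k^\times$ such that, for every integer $g\ge1$, there is an $(a,q)$-descending quadruple with $d_i=(N-i)g$.
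\end{itemize}
\end{lemma}
\begin{proof}
(i) Call an index $n\ge1$ regular if $a_n\ne1$, $x_n\notin\{1,a_n\}$, and $(x_{n-1},x_n)$ is $a_n$-adapted. In that case \eqref{EqMult} defines $x_{n+1}\ne0$. Moreover, by Lemma \ref{LemmaAdapt}(i), $d_{n+1}=2d_n-d_{n-1}$ and $(x_{n+1},x_n)$ is $a_n$-adapted. The indices $1$ and $2$ are regular. Since heights are non-negative, there is a first index $N\ge3$ that is not regular, and $d_n=d_0-ng$ for $n\le N$.

As $N-2$ and $N-1$ are regular, Lemma \ref{LemmaAdapt}(ii) shows that $(x_{N-1},x_N)$ is $a_N$-adapted. So $a_N=1$ or $x_N\in\{1,a_N\}$. If $a_N=1$ and $x_N\ne1$, then $2\log^+|x_N-1|_v^{-1}\ge\bigl|\log|x_{N-1}|_v\bigr|$ almost everywhere. Integrating gives $d_N\ge d_{N-1}$, which is false. Thus $x_N\in k$ in all cases, so $d_N=0$ and $d_3=(N-3)g$.

Since $d_{N-1}>0$, the sets where $|x_{N-1}|_v>1$ and where $|x_{N-1}|_v<1$ both have positive measure. So each of the constants $x_N-1$ and $x_N-a_N$ has absolute value less than $1$ on a set of positive measure, and must vanish. Hence $a_N=1$, while $a_n\neq1$ for $1\le n<N$.

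(ii) As $k$ is infinite, there is $q\in k^\times$ of order greater than $N$, possibly infinite. Put $a=q^{-N}$, $x_N=1$ and $x_{N-1}=\tau^g$, and solve \eqref{EqMult} backwards. We claim that for $n=N-1,\dots,0$ the pair $(x_{n+1},x_n)$ is $a_n$-adapted, the pair $(x_n,x_{n+1})$ is $a_{n+1}$-adapted, and $d_i=(N-i)g$ for $n\le i\le N$. This is clear for $n=N-1$. If it holds for some $n\ge1$, then $a_n\ne1$ and $x_n\notin k$. So $x_{n-1}$ is defined and non-zero, and Lemma \ref{LemmaAdapt} gives the claim for $n-1$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{ThmDef}]
(i) If $K$ is arithmetic, let $\Scal$ be as in Lemma \ref{LemmaArith}. By Lagrange's theorem, $x\in\Z$ if and only if $x$ or $-x$ is a sum of four elements of $\Scal\cup\{0,1\}$. If $K$ is geometric, then $\Z$ is the set of differences of elements of the set in Lemma \ref{LemmaGeom}. In neither case does the formula depend on $K$.

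(ii) Let $\Phi(a,q;y,z)$ state that $a,q\in k^\times$, that $\tau\hle y$, and that there is an $(a,q)$-descending quadruple with step $h(y)$ and $d_3=h(z)$. Here each linear relation between heights is expressed by two tests, so $\Phi$ is a formula. By Lemma \ref{LemmaMultDesc}(i), it implies $h(z)=nh(y)$ for some $n\in\N$ that depends only on $(a,q)$. By Lemma \ref{LemmaMultDesc}(ii), for each $n\in\N$ there is a pair $(a,q)$ such that $\Phi(a,q;y,z)$ holds whenever $h(y)$ is a positive integer and $h(z)=nh(y)$.

It follows that $X=\{x\in K:h(x)\in\N\}$ is defined by $\exists a\exists q\,\Phi(a,q;\tau,x)$. The map $h:X\to\N$ is surjective. The preimages of $\{0\}$, $\{1\}$, equality and addition are definable by Lemma \ref{LemmaTest}(ii). Finally, for $x,y,z\in X$ the relation $h(z)=h(x)h(y)$ is equivalent to
$$
(y\hle1\wedge z\hle1)\ \vee\ \exists a\exists q\,\bigl(\Phi(a,q;\tau,x)\wedge\Phi(a,q;y,z)\bigr).
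$$
This gives the required interpretation.
\end{proof}

\section{Listable sets}

\subsection{Roots of polynomials}
By Theorem \ref{ThmDef} and \cite{DPR,Mat}, each listable subset of $\Z^n$ is defined by one formula in all arithmetic fields. To treat algebraic numbers of unbounded degree we need one more definition. Fix a computable enumeration $(P_e)_{e\in\N}$ of the non-constant polynomials in $\Z[T]$. Let $\|P\|$ be the sum of the absolute values of the coefficients of $P$.

\begin{lemma}[Defining roots]\label{LemmaRoot}
One formula defines the relation ``$e\in\N$ and $P_e(x)=0$'' in all arithmetic fields.
\end{lemma}
\begin{proof}
Let $\Rcal$ be the computable set of $(e,L,N,D,N')\in\N^5$ such that, for $P=P_e$ and $d=\deg P$,
$$
L\ge1,\qquad N>(2\|P\|L^d)^2,\qquad D=|P(N)|,\qquad N'=N^{2d-1}.
$$
For such a tuple, $D\ge N^d-\|P\|N^{d-1}\ge N^d/2$. The formula states that there are $L,N,D,N'$ with $(e,L,N,D,N')\in\Rcal$ such that $x\hle L$ and $u^2\hle N'$, where $u=(N-x)/D$.

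If $P(x)=0$, then $1/u$ is, up to sign, the value at $N$ of the polynomial $P(T)/(T-x)\in K[T]$. By Lemma \ref{LemmaDeg}, $h(u)=(d-1)\log N+O(1)$ as $N$ grows. So the formula holds, with any $L\ge e^{h(x)}$ and $N$ large.

Suppose that $P(x)\ne0$, that $(e,L,N,D,N')\in\Rcal$, and that $x\hle L$. We have $P(x)=P(N)-(N-x)G(x)$ with $G\in\Z[T]$ of degree $d-1$. Hence
$$
|P(x)|_v\le\max\{|D|_v,|N-x|_v\}\max\{1,|x|_v\}^d\qquad(v\in\Omega_f).
$$
By the product formula,
$$
\int_{\Omega_f}\log|P(x)|_v=-\int_{\Omega_\infty}\log|P(x)|_v\ge-\log\|P\|-d\int_{\Omega_\infty}\log^+|x|_v.
$$
Since $\int_{\Omega_\infty}\log|D|_v=\log D$, these estimates give
$$
h(u)=\int_\Omega\log\max\{|D|_v,|N-x|_v\}\ge\log D-\log\|P\|-dh(x)>\left(d-\tfrac12\right)\log N.
$$
So $u^2\hle N'$ fails.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{ThmList}]
Clearly (iii) implies (ii). The relation $\hle$ on $\Qbar$ is Galois-invariant. It is also decidable, because $\exp h(x)$ is a real algebraic number that can be computed from the minimal polynomial of $x$. So (ii) implies (i).

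Assume (i). For each ${\bf s}\in S$, compute indices $e_1,\dots,e_n$ of the minimal polynomials over $\Z$ of $s_1,\dots,s_n$. Next compute integers $c_1,\dots,c_n$ such that the form $\sum_ic_iX_i$ is injective on the finite set $\prod_i\{x\in\Qbar:P_{e_i}(x)=0\}$. Finally, compute an index $e_0$ of the minimal polynomial of $\sum_ic_is_i$. By the choice of the $c_i$, a tuple ${\bf x}\in\Qbar^n$ is conjugate to ${\bf s}$ if and only if
\begin{equation}\label{EqOrbit}
P_{e_1}(x_1)=\dots=P_{e_n}(x_n)=P_{e_0}\Bigl(\sum_ic_ix_i\Bigr)=0.
\end{equation}
As ${\bf s}$ runs over $S$, the tuples $(e_0,\dots,e_n,c_1,\dots,c_n)$ form a listable subset of $\Z^{2n+1}$. By Lemma \ref{LemmaRoot}, the statement that \eqref{EqOrbit} holds for one of these tuples is expressed by the same formula in every $K\subseteq\Qbar$. Since $S$ is Galois-stable, this formula defines $S\cap K^n$.
\end{proof}

\section{Linear equations}

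\subsection{Inversion up to conjugation}
In this subsection and the next, $K$ is a number field of degree $n\le d$. Formulas are over $\Lcal^+$ and depend only on $d$. The letter $\sigma$ runs over the embeddings $K\to\C$. Let $I(x,y)$ be the formula
$$
h(x+l)=h(1+ly)\quad\mbox{for all }l=2^j\mbox{ with }1\le j\le2d+4^d(4d+1).
$$

\begin{lemma}[Inversion]\label{LemmaInv}
\leavevmode
\begin{itemize}
\item[(i)] If $\mathrm{Re}(\sigma x)\ge0$ for all $\sigma$, and $|x|_v\ge1$ for all places $v\mid2$, then $I(x,1/x)$ holds.
\item[(ii)] If $I(x,y)$ holds, then $x\ne0$ and $y$ is a conjugate of $1/x$ over $\Q$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) It suffices to check that $\max\{1,|x+l|_v\}=\max\{|x|_v,|x+l|_v\}$ at every place. At an archimedean place both sides equal $|x+l|_v$. At a finite place $v\nmid2$ both equal $\max\{1,|x|_v\}$, since $|l|_v=1$. At $v\mid2$ both equal $|x|_v$.

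(ii) Let $\rho$ run over the $n$ embeddings $K\to\Qbar_2$. There are $c,c'>0$ such that, for every power $l$ of $2$,
\begin{align*}
\exp(nh(x+l))&=c\prod_\sigma\max\{1,|\sigma x+l|\},\\
\exp(nh(1+ly))&=c'\prod_\rho\max\{1,|\rho y|_2/l\}\prod_\sigma\max\{1,|1+l\sigma y|\}.
\end{align*}
Discard the values of $l$ for which $|\sigma x+l|\le1$ for some $\sigma$; there are at most $2n$ of them. Among the remaining values in the definition of $I$, at least $4d+1$ share the same sets $J=\{\rho:|\rho y|_2>l\}$ and $J'=\{\sigma:|1+l\sigma y|>1\}$. For these values,
$$
l^{2\#J}\prod_\sigma(l+\sigma x)(l+\overline{\sigma x})=c''\prod_{\sigma\in J'}(1+l\sigma y)(1+l\overline{\sigma y}),
$$
with $c''>0$ independent of $l$. Both sides are polynomials in $l$ of degree at most $4d$, so they are identical. Every $-\sigma x$ is a root of the left side. Every root of the right side is non-zero and conjugate to $-1/y$. The claim follows.
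\end{proof}

\subsection{Squaring}
We use Hua's identity $1/x-1/(x+1)=1/(x^2+x)$, and remove the ambiguity of conjugation by translating $x$. Let $G$ be the set of $x\in K^\times$ with $|\arg\sigma x|<\pi/4$ for all $\sigma$ and $|x|_v>1$ for all $v\mid2$.

\begin{lemma}[Squaring]\label{LemmaSq}
There is a formula $Q(x,z)$ that implies $z=x^2+x$, and that holds whenever $x\in G$ and $z=x^2+x$.
\end{lemma}
\begin{proof}
Define
\begin{align*}
Q_0(x,z):&\quad\exists y\exists y'\,\bigl(I(x,y+y')\wedge I(x+1,y)\wedge I(z,y')\bigr),\\
Q(x,z):&\quad\bigwedge_{i=0}^{2d^2}Q_0\bigl(x+i,\ z+2ix+i^2+i\bigr).
\end{align*}
If $x\in G$, then $x+1\in G$, and Lemma \ref{LemmaInv}(i) applies to $x$, $x+1$ and $x(x+1)$. So $Q_0(x,x^2+x)$ holds. Applying this to each $x+i$ gives $Q(x,x^2+x)$.

Conversely, suppose that $Q_0(x,z)$ holds. By Lemma \ref{LemmaInv}(ii) there is an automorphism of $\Qbar$ that sends $y'$ to $1/z$. Applying it to $y'=(y+y')-y$, we get $1/z=1/x'-1/(x''+1)$ for some conjugates $x',x''$ of $x$. Thus, if $Q(x,z)$ holds, then for each $i$ there is a pair $(x',x'')$ of conjugates of $x$ with
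$$
(x''+1-x')\bigl(i^2+(2x+1)i+z\bigr)=(i+x')(i+x''+1).
$$
There are at most $d^2$ pairs, so one of them occurs for three values of $i$. For that pair the equation is an identity of polynomials in $i$. The coefficients of $i^2$ give $x''=x'$, those of $i$ then give $x'=x$, and the constant terms give $z=x^2+x$.
\end{proof}

\subsection{Proof of the result on linear equations}

\begin{proof}[Proof of Theorem \ref{ThmLin}(i)]
We claim that $z=xy$ if and only if there are $s,z_1,\dots,z_4\in K$ with
$$
Q(s+x+y,z_1)\wedge Q(s+x,z_2)\wedge Q(s+y,z_3)\wedge Q(s,z_4)\wedge(z_1+z_4=z_2+z_3+2z).
$$
Indeed, by Lemma \ref{LemmaSq} these conditions give $2xy=2z$. For the converse take $s=2^N+2^{-N}$ with $N$ large, so that $s$, $s+x$, $s+y$ and $s+x+y$ lie in $G$. Undecidability now follows from Theorem \ref{ThmUnd}.

Let $K=\Q(\theta)$ and let $S\subseteq K^m$ be listable. Apply Theorem \ref{ThmList} to the set of all conjugates of the tuples $({\bf s},\theta)$ with ${\bf s}\in S$. Substituting $\theta$ for the last variable gives a definition of $S$ in $K$, from which we can eliminate multiplication. Conversely, definable sets are listable because $\hle$ is decidable.
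\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLin}(ii)]
Suppose that an $\Lcal^+$-formula defines $y=x^2$ in $\Q$. We construct a number field in which it does not. The formula is a finite disjunction of existentially quantified systems of atomic conditions. One of these systems, say $\psi$, has an infinite set $Y$ of rational solutions ${\bf w}=(x,y,\dots)$ with distinct first coordinates. Choose $Y$ so that its affine span $V$ has the least possible dimension. Then an affine function that is non-constant on $V$ takes each value only finitely often on $Y$. So its height tends to infinity on $Y$.

Let $L_1,\dots,L_m$ be the coordinate $x$ together with the terms of $\psi$ that are non-constant on $V$. Fix ${\bf w}\in Y$ such that each $h(L_i({\bf w}))$ is positive and exceeds the heights of all terms of $\psi$ that are constant on $V$. Write $L_i({\bf w})=p_i/q_i$ in lowest terms; then $p_i\ne0$ and $|p_i|\ne|q_i|$. Choose a rational vector ${\bf u}=(u_1,u_2,\dots)$ parallel to $V$ such that
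$$
L_i({\bf w}+T{\bf u})=(p_i/q_i)(1+c_iT)
$$
with non-zero integers $c_i$. A suitable multiple of a general vector has this property.

Let $\ell$ be a large prime and let $\theta$ be a root of $T\prod_i(T+c_i)+\ell$. All complex roots of this polynomial tend to infinity with $\ell$. Since it is monic with prime constant term, it is irreducible, and $\theta$ and all the $\theta+c_i$ have norm $\pm\ell$. Put ${\bf w}'={\bf w}+{\bf u}/\theta$, so that
$$
L_i({\bf w}')=\frac{p_i(\theta+c_i)}{q_i\theta}.
$$
As $\ell\nmid p_iq_ic_i$, the numerator and denominator are coprime algebraic integers. All conjugates of $(\theta+c_i)/\theta$ are close to $1$, so the same one of the two has the larger absolute value in every complex embedding. Therefore
$$
h(L_i({\bf w}'))=h(L_i({\bf w}))+\frac{\log\ell}{m+1}\qquad(1\le i\le m).
$$
By the choice of ${\bf w}$, every comparison in $\psi$ remains true at ${\bf w}'$. The equations of $\psi$ hold on all of $V$. So ${\bf w}'$ satisfies $\psi$ in $\Q(\theta)$. However, the relation $y+u_2/\theta=(x+u_1/\theta)^2$ would give $(u_2-2xu_1)\theta=u_1^2\ne0$, which is impossible since $\theta\notin\Q$.
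\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLin}(iii)]
Let $P(x,s,y)$ state that there are $c,c'$ with
$$
W(\tau,1,c)\wedge W(2,1,c)\wedge W(x,1,c)\wedge W(y,s,c)\wedge W(x+y,1+s,c)\wedge W(c,1,c')\wedge W(c',1,s).
$$
Given $x$, the formula $P(x,s,xs)$ holds for all $s$ of large enough height: take for $c$ a large power of $\tau$, and $c'=c^2$.

Conversely, assume $P(x,s,y)$, and put $\alpha=y/s$ and $\beta=(x+y)/(1+s)$. Then $s(\beta-\alpha)=x-\beta$. If $\alpha\ne\beta$, we obtain
$$
4h(c)\le h(s)\le h(x)+h(\alpha)+2h(\beta)+2h(2)\le3h(c),
$$
which is impossible because $h(c)\ge2h(\tau)>0$. Hence $\alpha=\beta=x$ and $y=xs$.

Thus $z=xx'$ is defined by $\exists s\exists y\,(P(x,s,y)\wedge P(x,s+x',y+z))$. Finally, $x\hle y$ is equivalent to $W(x,1,y^2)$. Since $W$ is itself $\Lcal$-definable, the two languages have the same definable sets.
\end{proof}

\end{document}
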